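\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PNP}{\mathrm{P}^{\mathrm{NP}}}
\newcommand{\PNPlog}{\mathrm{P}^{\mathrm{NP}[\log]}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{^{\top}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\rel}{\vartriangleright}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\tr}{tr}

\title{The expressive power of equilibrium semantics:\\ thresholds and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

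\begin{document}
\maketitle

\begin{abstract}
In \cite{SS}, Sevenster and Sandu assigned to each sentence of independence-friendly (IF) logic, on each finite structure, the minimax value of its semantic game, and they bounded the expressive power of the resulting logic from below and from above. We determine it exactly. For every rational $0<\epsilon<1$, the classes of finite structures defined by comparing the value of a sentence with $\epsilon$ are those defined by an inflationary induction whose steps are NP maximization problems. No order on the structures is assumed.
It follows that equilibrium semantics captures $\PNP$ on ordered structures and $\PNPlog$ on monadic ones. In general, the number of oracle queries needed to evaluate a sentence is bounded in terms of the number of automorphism orbits of the structure, and we show that this bound is exact whenever the orbits can be named in polynomial time.
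\end{abstract}

\section{Introduction}

Independence-friendly logic (\cite{HS}) allows a quantifier to ignore some of the variables that precede it. Its semantic games are therefore games of imperfect information, and they may be undetermined. The standard example is the Matching Pennies sentence
\[
\forall x(\exists y/\{x\})\,x=y.
\]
On a structure with $n\geq2$ elements neither player has a winning strategy. Yet the verifier wins with probability $\frac1n$ if she plays at random, and her opponent can prevent her from doing better. Ajtai suggested that such numbers be taken as truth values (see \cite{BG}). Sevenster and Sandu \cite{SS} developed the suggestion into \emph{equilibrium semantics}, which gives each sentence $\varphi$ a value $V(\varphi,M)\in[0,1]$ on each finite structure $M$.\footnote{A textbook account is in \cite{MSS}, and an equivalent compositional semantics is in \cite{GM}.}

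What can be expressed by means of these values? The condition $V(\varphi,M)=1$ amounts to ordinary truth, so it defines exactly the classes in $\NP$. The difficulty lies with conditions such as $V(\varphi,M)\geq\frac12$ or $V(\varphi,M)=\frac12$. Lower and upper bounds on the expressive power of the semantics were given in \cite{SS}, and Sevenster \cite[Section 1]{Sev} later asked in which logical languages the class of structures giving a sentence the value $\epsilon$ can be defined. As far as we know, no exact answer has been given, even for ordered structures.

Two lines of research come close to the question. The first concerns zero-sum games of imperfect recall. Solving them is NP-hard (\cite{KM}), and Zhang, Farina and Sandholm \cite{ZFS} showed that deciding their mixed-strategy value, to a precision given in binary, is $\PNP$-complete. This places equilibrium semantics inside $\PNP$. Their hardness result, however, is about arbitrary game trees with chance moves and rational payoffs. The games of a fixed sentence have bounded depth, no chance moves and payoffs $0$ and $1$, and they inherit all the symmetries of the structure. The second line concerns logics with NP-computable generalized quantifiers. On ordered structures, first-order logic with Henkin quantifiers captures $\mathrm L^{\NP}$ (\cite{Got}). Dawar, Gottlob and Hella \cite{DGH} showed that results of this kind are unlikely to survive without the order.

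In this paper we answer the question on all finite structures with at least two elements. The matching language is a fixed-point logic, in which one writes polynomially bounded numbers on tuples of elements. Each number is the optimum of an NP maximization problem that may consult the numbers written before, and nothing is ever erased. We call such definitions \emph{max-inductions}. Our main result (theorem \ref{thm: main}) is that any rational threshold strictly between $0$ and $1$ defines exactly the max-inductive classes. The available memory consists of the automorphism orbits of the structure, and this explains why the logic captures $\PNP$ on ordered structures but $\PNPlog$ on monadic ones.

Each direction has its own obstacle. To simulate an induction by a game, we must give its stages exponentially decreasing importance, although the players have neither small payoffs nor common names for the stages. We do this by a system of linear constraints indexed by the tuples themselves. To simulate a game by an induction, we follow the plan that Anderson, Dawar and Holm \cite{ADH} devised for linear programming in fixed-point logic with counting: solve a quotient of the problem, and refine the quotient if the solution does not lift. They have polynomial memory and a definable separation oracle, and we have neither. The main technical work consists in carrying out each refinement with $m^{O(1)}\log n$ bits of memory, where $m$ is the size of the current quotient.

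\textbf{Structure of the paper.} In section \ref{sec: prelim} we recall equilibrium semantics. In section \ref{sec: induction} we introduce max-inductions, and in section \ref{sec: games} we show how a semantic game can follow their computations. Section \ref{sec: char} states the characterization theorem and proves one half of it. In section \ref{sec: symmetry} we derive the consequences for complexity classes. The Appendix contains the proof of the other half.

\section{Semantic preliminaries}\label{sec: prelim}

Vocabularies are finite and relational. \textbf{Structures} are finite and have $n\geq2$ elements, and we write $M$ both for a structure and for its domain. A structure is given to a machine by the usual encoding, of length at least $n$, relative to an arbitrary ordering of the domain. Classes of structures are closed under isomorphism. A relation or construction is \textbf{invariant} if it is preserved by isomorphisms. We write $\log$ for $\log_2$. The class $\PNPlog$ consists of the problems solvable in polynomial time with logarithmically many adaptive queries to an NP oracle.

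\subsection{Semantic games}

IF formulas are built from literals by means of $\land$, $\lor$, $(\exists x/W)$ and $(\forall x/W)$, where $W$ is a finite set of variables, omitted when empty.\footnote{Slashed connectives may be added without changing any of our results. Our sentences do not need them, and the Appendix applies to them as it stands.} In the game of a sentence $\varphi$ on $M$, Eloise moves at $\lor$ and $\exists$, and Abelard at $\land$ and $\forall$. Eloise wins if the literal reached at the end is true. A \textbf{pure strategy} prescribes a move for each subformula occurrence of its owner and each assignment. At a quantifier with slash set $W$, the move may depend only on the variables outside $W$. Note that a quantifier-free subformula is played with perfect information, so that we can regard it as decided by its truth value.

A \textbf{history} is given by a subformula occurrence together with values for the quantifiers above it. Let $I$ be the set of histories, $s_0$ the initial one, and $\Win$ the set of terminal histories won by Eloise. For fixed $\varphi$, the number $N=|I|$ is polynomial in $n$. We identify a pure strategy with the vector in $\{0,1\}^I$ that marks the histories compatible with it; its coordinate $s_0$ is always $1$. Let $X_0$ and $Y_0$ be the sets of these vectors for Eloise and Abelard. Membership in them is invariant and in NP. Their convex hulls $X$ and $Y$ represent the mixed strategies, and Eloise wins with probability
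\[
u(x,y)=\sum_{s\in\Win}x(s)y(s).
\]
For nonempty finite $S,T\subseteq\mathbb R^I$, put
\[
\val(S,T)=\max_{x\in\conv S}\ \min_{y\in\conv T}u(x,y).
\]
By the minimax theorem, $\max$ and $\min$ may be exchanged. The \textbf{value} of $\varphi$ on $M$ is $V(\varphi,M)=\val(X_0,Y_0)$.

\subsection{Mixing sentences}

The \textbf{dual} $\varphi^d$ is obtained by exchanging $\land$ with $\lor$ and $\forall$ with $\exists$, and negating the literals. Clearly $V(\varphi^d,M)=1-V(\varphi,M)$. It is shown in \cite{SS} that every rational number in $[0,1]$ is the value of some sentence. We need a relative form of this fact.

\begin{lem}[Mixtures]\label{lem: mix}
For all sentences $\varphi,\psi$ and every rational $\alpha\in[0,1]$, there is a sentence whose value on every $M$ is $\alpha V(\varphi,M)+(1-\alpha)V(\psi,M)$.
\end{lem}

\begin{proof}
Let $\alpha=a/b$. Take tuples $\mathbf u,\mathbf v$, each made of $b$ pairs of new variables. Let $\xi$ be a quantifier-free formula saying that the number of these $2b$ pairs whose components are equal is, modulo $b$, one of $0,\dots,a-1$. Consider
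\[
\forall\mathbf u(\exists\mathbf v/\mathbf u)\big((\xi\land\varphi)\lor(\neg\xi\land\psi)\big).
\]
Either player can make his or her contribution to the count uniform modulo $b$ and independent of the opponent's. Then $\xi$ holds with probability $\alpha$. Next, Eloise can choose the disjunct whose guard is true, and Abelard can challenge a false guard. Continuing with an independently drawn optimal strategy for $\varphi$ or $\psi$, either player secures the stated value.
\end{proof}

\section{A language of inductive maximization}\label{sec: induction}

\subsection{Max-inductions}

Fix a constant $c\geq1$ and finitely many symbols $F_0,\dots,F_r$, each with an arity, where $F_0$ has arity $0$. A \textbf{place} of $M$ is a symbol together with a tuple of elements of the appropriate length. We write $P$ for the set of places. A \textbf{weighting} is a function $w:P\to\{0,\dots,n^c\}$. A place is \textbf{blank} if its weight is $0$, and \textbf{filled} otherwise.

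\begin{df}
A \textbf{max-induction} consists of such symbols, a constant $c$, and an invariant NP relation $R(M,w,p,j)$, called its \textbf{rule}. Its stages on $M$ are the weightings $w_0=0$ and
\[
w_{t+1}(p)=\begin{cases}
w_t(p)&\text{if }w_t(p)\neq0,\\
\max\{j\leq n^c\mid j=0\text{ or }R(M,w_t,p,j)\}&\text{otherwise.}
\end{cases}
\]
They reach a fixed point after at most $|P|$ steps. The induction \textbf{accepts} $M$ if $F_0$ is filled in the fixed point. A class is \textbf{max-inductive} if it consists of the structures accepted by some max-induction.
\end{df}

For example, two steps suffice to say that the clique number of a graph is even. The first writes the clique number on a nullary place, and the second fills $F_0$ if that number is even.

By Fagin's theorem (\cite{Fag}), the rules are exactly the relations definable in existential second-order logic, once $M$ is equipped with an ordered number sort in which to write the weights. Thus max-inductions form a fixed-point logic with an effective syntax. It is essential that numbers occur only as \emph{values} of the inductively defined functions, and never as their arguments.

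\subsection{Runs}

The stages of an induction cannot in general be verified in NP, but a relaxed version of them can.

\begin{df}
A \textbf{run} on $M$ is a sequence $\rho=(v_0,\dots,v_\ell)$ of weightings, with $\ell\geq0$ and $v_0=0$, such that each $v_t$ $(t\geq1)$ arises from $v_{t-1}$ by filling one or more blank places, and $R(M,v_{t-1},p,v_t(p))$ holds for each of these places $p$. We put
\[
\gain_t(\rho)=\sum_{p\in P}\big(v_t(p)-v_{t-1}(p)\big)\quad(1\leq t\leq\ell),
\]
and $\gain_t(\rho)=0$ for $t>\ell$. The run \textbf{accepts} if $v_\ell(F_0)\neq0$, and \textbf{rejects} otherwise.
\end{df}

Being a run is an invariant NP property. The \textbf{true run} is $\rho^*=(w_0,\dots,w_{\ell^*})$, where $w_{\ell^*}$ is the first stage that is a fixed point. For $1\leq t\leq\ell^*$, we say that $\rho$ \textbf{deviates at} $t$ if it begins with $w_0,\dots,w_{t-1}$, and then either ends or has $v_t\neq w_t$. The next lemma is a form of Krentel's observation that correct oracle computations are lexicographic maxima (\cite{Kre}).

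\begin{lem}[The true run]\label{lem: run}
Every run $\rho\neq\rho^*$ deviates at exactly one $t$, and then $\gain_t(\rho)\leq\gain_t(\rho^*)-1$.
\end{lem}

\begin{proof}
If $t\leq\ell$ and $v_{t-1}=w_{t-1}$, then $v_t\leq w_t$ pointwise. In particular, no run properly extends $\rho^*$, so every other run deviates somewhere. At the deviation, either $\gain_t(\rho)=0<\gain_t(\rho^*)$, or $v_t\leq w_t$ with strict inequality at some place.
\end{proof}

\section{From inductions to games}\label{sec: games}

\subsection{One-sided games}

We first consider games in which Eloise chooses a function from an NP family, and Abelard simultaneously chooses an argument. Up to an affine change of scale, these can be played in IF logic.

\begin{lem}[One-sided games]\label{lem: onesided}
For each $M$, let $\G(M)$ be a nonempty set of functions $g:M^k\to\{0,\dots,n^e\}$, such that the relation $g\in\G(M)$ is invariant and in NP. Put
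\[
v(M)=\max_\mu\min_{\mathbf a\in M^k}\E_{g\sim\mu}\,g(\mathbf a),
\]
where $\mu$ ranges over the distributions on $\G(M)$. For every sufficiently large $d$ there is a sentence whose value on every $M$ is $1-n^{-d}+n^{-d-e}v(M)$.
\end{lem}

\begin{proof}
Say that two functions $f_1,f_2:M^{k+e}\to M$ \emph{represent} $g$ if
\[
g(\mathbf a)=|\{\mathbf b\in M^e\mid f_1(\mathbf a,\mathbf b)=f_2(\mathbf a,\mathbf b)\}|\quad\text{for all }\mathbf a.
\]
By Fagin's theorem and the normal form of Enderton and Walkoe (\cite{End},\cite{Wal}), the condition that $f_1,f_2$ represent a member of $\G(M)$ is expressed by a formula
\begin{equation}\label{eq: skolem}
\exists f_3\dots\exists f_l\,\forall\mathbf x\ \theta\big(\mathbf x,f_1(\mathbf x_1),\dots,f_l(\mathbf x_l)\big).
\end{equation}
Here $\theta(\mathbf x,y_1,\dots,y_l)$ is quantifier-free and in the original vocabulary, each $\mathbf x_i$ is a list of distinct variables from $\mathbf x$, and $\mathbf x_1=\mathbf x_2$.\footnote{After Skolemizing, give each $f_i$ a list $\mathbf x_i$ of new universal variables, using the same list for $f_1$ and $f_2$. Replace every occurrence $f_i(\mathbf t)$ by $f'(\mathbf z)$, where $f'$ and $\mathbf z$ are new, under the guard $\mathbf z=\mathbf t$, and add the conjunct $\mathbf z=\mathbf x_i\to f'(\mathbf z)=f_i(\mathbf x_i)$.} Let $d>|\mathbf x|$, let $\mathbf u,\mathbf v$ be $d$-tuples of new variables, and consider
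\[
\forall\mathbf u(\exists\mathbf v/\mathbf u)\,\forall\mathbf x(\exists y_1/W_1)\dots(\exists y_l/W_l)\,
\big((\mathbf u=\mathbf v\land y_1=y_2)\lor(\mathbf u\neq\mathbf v\land\theta)\big),
\]
where $W_i$ contains all the earlier variables except those of $\mathbf x_i$. A pure strategy of Eloise amounts to a value for $\mathbf v$ and functions $f_1,\dots,f_l$.

Eloise can play as follows. She draws $\mathbf v$ uniformly and, independently, draws $g$ from an optimal $\mu$. For each $\mathbf a$ she draws a uniformly random subset of $M^e$ of size $g(\mathbf a)$. She takes $f_1(\mathbf a,\cdot)$ and $f_2(\mathbf a,\cdot)$ to agree exactly on that subset, and takes witnesses $f_3,\dots,f_l$ for \eqref{eq: skolem}. Fix a pure strategy of Abelard. If $\mathbf u\neq\mathbf v$, she wins. With probability $n^{-d}$ we have $\mathbf u=\mathbf v$. In this case Abelard gives $\mathbf x_1$ a fixed value $(\mathbf a,\mathbf b)$, and she wins with probability $n^{-e}\,\E g(\mathbf a)\geq n^{-e}v(M)$.

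By the minimax theorem, there is a distribution $\nu$ on $M^k$ with $\E_{\mathbf a\sim\nu}\,g(\mathbf a)\leq v(M)$ for all $g\in\G(M)$. Let Abelard draw $\mathbf u$ uniformly. If $\mathbf u\neq\mathbf v$, he draws $\mathbf x$ uniformly. Otherwise he gives $\mathbf x_1$ the value $(\mathbf a,\mathbf b)$, with $\mathbf a\sim\nu$ and $\mathbf b$ uniform and independent. Fix a pure strategy of Eloise. If her functions satisfy $\theta$ for all $\mathbf x$, then $f_1,f_2$ represent a member of $\G(M)$, and she wins with probability at most $1-n^{-d}+n^{-d-e}v(M)$. If they do not, she wins with probability at most
\[
(1-n^{-d})(1-n^{-|\mathbf x|})+n^{-d}\leq1-n^{-d},
\]
since $(1-n^{-d})\,n^{d-|\mathbf x|}\geq1$.
\end{proof}

\subsection{Discounting}

We now design a one-sided game in which it is optimal to choose the true run. Besides a run, Eloise announces at each place the discounted sum of the gains that are still to come. This sum may have polynomially many digits, but she only has to announce it \emph{in expectation}. Abelard may either accept the sum announced at the start or challenge one step of the recursion.

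Fix a max-induction, and a power $K=n^a$, with $a$ constant, such that $K\geq2n^c|P|$. Fix also a \textbf{bonus} $\beta$, which is one of three functions on runs: the zero function; the function that is $\frac12$ on accepting runs and $0$ on the others; or the function that is $\frac12$ on rejecting runs and $0$ on the others.

Let $\star$ and $\diamond$ be new nullary names. For a run $\rho=(v_0,\dots,v_\ell)$, put $L_0(\rho)=\{\star\}$, and let $L_t(\rho)$ be the set of places filled at step $t$. Given also $z:P\cup\{\star\}\to\{0,K\}$, define for $p\in P\cup\{\star\}$
\[
r(p)=\begin{cases}
\gain_{t+1}(\rho)+K^{-3}\sum_{q\in L_{t+1}(\rho)}z(q)&\text{if }p\in L_t(\rho)\text{ and }t<\ell,\\
\beta(\rho)&\text{if }p\in L_\ell(\rho),\\
0&\text{if $p$ is never filled.}
\end{cases}
\]
Gains are at most $K/2$, and the term involving $z$ is at most $\frac12$, so $0\leq r(p)\leq K$. The payoffs of the pair $(\rho,z)$ are
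\[
h(\diamond)=z(\star),\qquad h(p)=z(\star)+2\big(r(p)-z(p)\big).
\]
Finally, for $0\leq t<\ell^*$ put $\delta_t=K^{-3}|L_{t+1}(\rho^*)|$, so that $0<\delta_t\leq\frac1{4K}$, and define
\[
\zeta_{\ell^*}=\beta(\rho^*),\qquad\zeta_t=\gain_{t+1}(\rho^*)+\delta_t\,\zeta_{t+1}.
\]

\begin{lem}[Discounting]\label{lem: discount}
As $\mu$ ranges over the distributions on pairs $(\rho,z)$, and $p$ over $P\cup\{\star,\diamond\}$, we have $\max_\mu\min_p\E_\mu h(p)=\zeta_0$.
\end{lem}

\begin{proof}
By downward induction, $0\leq\zeta_t\leq K$. So we may take $\rho=\rho^*$ and a random $z$ with $\E z(p)=\zeta_t$ on $L_t(\rho^*)$ and $z(p)=0$ on the remaining places. Then $\E r(p)=\E z(p)$ for all $p\neq\diamond$, and every expected payoff is $\zeta_0$.

Conversely, take any $\mu$. Let $\sigma$ be the maximum of $0$ and the numbers $\E(z(p)-r(p))$. The least expected payoff is $\E z(\star)-2\sigma$. Let $\pi_t$ be the probability that $\rho$ deviates at some step $\leq t$; in particular $\pi_0=0$. We show by downward induction that
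\begin{equation}\label{eq: discount}
\E z(p)\leq\zeta_t+2K\pi_t+2\sigma\qquad\text{for all }p\in L_t(\rho^*).
\end{equation}
The case $t=0$ then proves the lemma.

If $t=\ell^*$, then $r(p)=\zeta_t$ on the true run and $r(p)\leq K$ on the others. Hence $\E z(p)\leq\sigma+\zeta_t+K\pi_t$.

If $t<\ell^*$, put $r^*=\gain_{t+1}(\rho^*)+K^{-3}\sum_{q\in L_{t+1}(\rho^*)}z(q)$. There are three cases.
\begin{itemize}
\item If $\rho$ does not deviate at any step $\leq t+1$, then $r(p)=r^*$.
\item If $\rho$ deviates at $t+1$, then $p\in L_t(\rho)$, and $r(p)\leq\gain_{t+1}(\rho)+\frac12$ whether or not $\rho$ ends at $t$. By lemma \ref{lem: run}, $r(p)\leq r^*-\frac12$.
\item If $\rho$ deviates earlier, then $r(p)\leq K\leq r^*+K$.
\end{itemize}
Using the inductive hypothesis to bound $\E r^*$, we obtain
\begin{align*}
\E z(p)&\leq\sigma+\gain_{t+1}(\rho^*)+\delta_t(\zeta_{t+1}+2K\pi_{t+1}+2\sigma)-\tfrac12(\pi_{t+1}-\pi_t)+K\pi_t\\
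&\leq\zeta_t+(K+\tfrac12)\pi_t+(1+2\delta_t)\sigma,
\end{align*}
because $2K\delta_t\leq\frac12$. This gives \eqref{eq: discount}.
\end{proof}

\section{A characterization of the threshold classes}\label{sec: char}

\begin{teo}\label{thm: main}
Let $0<\epsilon<1$ be rational, and let $\rel$ be one of $<,\leq,=,\geq,>$. A class $\K$ of structures has the form $\{M\mid V(\varphi,M)\rel\epsilon\}$ for some IF sentence $\varphi$ if and only if $\K$ is max-inductive.
\end{teo}

\begin{proof}[Proof of the direction from right to left]
Take a max-induction for $\K$. For each pair $(\rho,z)$, the function $K^2(h+2K)$ takes integer values in $[0,5K^3]$, and $5K^3\leq n^{3a+3}$. For a suitable $k$ there is an invariant, polynomial-time surjection from $M^k$ onto $P\cup\{\star,\diamond\}$: read a symbol from the equality pattern of some initial coordinates, and its arguments from the following ones. Composing with it, we obtain a family $\G(M)$ as in lemma \ref{lem: onesided}. By that lemma and lemma \ref{lem: discount}, for each of the three bonuses there is a sentence $\varphi_\beta$ with value
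\[
A(n)+B(n)\,\zeta_0,\qquad B(n)>0.
\]
Choosing the same $d$ in all three cases makes $A$ and $B$ independent of $\beta$.

Now $\zeta_0$ is an affine function of $\beta(\rho^*)$ with positive slope $\prod_t\delta_t$. Mix $\varphi_\beta$ in equal parts with the dual of the sentence for the zero bonus (lemma \ref{lem: mix}). The result has value $\frac12$ if $\beta(\rho^*)=0$, and a larger value otherwise. We thus have sentences $\varphi_+$ and $\varphi_-$, both always of value at least $\frac12$, such that
\[
M\in\K\iff V(\varphi_+,M)>\tfrac12\iff V(\varphi_-,M)=\tfrac12.
\]
For $\epsilon=\frac12$, use $\varphi_+$ for $>$, its dual for $<$, $\varphi_-$ for $=$ and $\leq$, and its dual for $\geq$.

For general $\epsilon$, choose a rational $0<\alpha<1$ so small that $(\epsilon-\frac\alpha2)/(1-\alpha)\in[0,1]$. By lemma \ref{lem: mix}, applied to a valid sentence and its dual, this number is the constant value of some sentence. A further mixture with it turns a value $V$ into $\epsilon+\alpha(V-\frac12)$.
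\end{proof}

The converse takes longer, and its proof is in the Appendix. The induction maintains an ordered partition of the pairs of histories into $m$ colours. It averages all strategies along this partition and solves the averaged game, which has dimension $O(m)$. If the averaged strategies used in the solution are themselves mixed strategies of the original game, the two games have the same value. If one of them is not, its failure yields a proper refinement of the partition. The tuples of colours supply $m^{O(1)}$ ordered memory cells, and we show that each phase fits into them.

\section{The cost of symmetry}\label{sec: symmetry}

Call a class \textbf{threshold definable} if it satisfies the conditions of theorem \ref{thm: main}. By the theorem, this notion depends neither on $\epsilon$ nor on $\rel$. We now compare it with oracle computations. Write $o_k(M)$ for the number of orbits of the automorphism group of $M$ on $M^k$. Counting orbits in order to bound the length of an induction is a familiar device; see \cite{DGH}.

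\begin{prop}\label{prop: upper}
Every threshold definable class can be decided in polynomial time with $O(o_k(M)\log n)$ adaptive NP queries, for some $k$.
\end{prop}

\begin{proof}
Take a max-induction for the class, with arities at most $k$. Its stages are invariant, so each step fills a whole orbit of places, and $\ell^*=O(o_k(M))$. By lemma \ref{lem: run}, $\gain_t(\rho^*)$ is the largest $t$-th gain among the runs whose earlier gains are those of $\rho^*$. We find these numbers in turn by binary search, with $O(\log n)$ queries each, until one of them is $0$. A last query asks whether the unique run with these gains accepts.
\end{proof}

\begin{prop}\label{prop: lower}
Let $\iota(M,\mathbf a)$, for $\mathbf a\in M^k$, be an invariant string computable in polynomial time, and let $m(M)$ be the number of its values on $M$. Every class decidable in polynomial time with $O(m(M)\log n)$ adaptive NP queries is threshold definable.
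\end{prop}

\begin{proof}
Consider the computations of the machine, on all encodings of $M$, in which the positive oracle answers are correct and the negative ones are arbitrary. Cut them off at the given bounds. Write their answers as binary strings, with $1$ for a positive answer, padded with zeros to a common length. These strings form an invariant NP family. Any computation with the lexicographically greatest string is correct, for otherwise correcting its first error would give a greater string.

Divide the greatest string into $m(M)$ blocks of $O(\log n)$ bits. Given the earlier blocks, each block is the optimum of an invariant NP maximization problem. At step $i$, write the $i$-th block, plus $1$, on all $k$-tuples that have the $i$-th smallest value of $\iota$. When all blocks are written, fill $F_0$ if some computation with these answers accepts. This is a max-induction.
\end{proof}

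\begin{teo}[Capturing complexity classes]\label{thm: capture}\leavevmode
\begin{enumerate}
\item Every class in $\PNPlog$ is threshold definable, and every threshold definable class is in $\PNP$.
\item A class of linearly ordered structures is threshold definable iff it is in $\PNP$.
\item Over a vocabulary of unary relation symbols, a class is threshold definable iff it is in $\PNPlog$.
\item Let $\mathcal C$ be a class in $\mathrm P$ on which, for each $k$, the pairs $(M,\mathbf a)$ with $\mathbf a\in M^k$ have a complete isomorphism invariant computable in polynomial time. A class $\K\subseteq\mathcal C$ is threshold definable iff, for some $k$, it can be decided in polynomial time with $O(o_k(M)\log n)$ adaptive NP queries.
\end{enumerate}
\end{teo}

\begin{proof}
For 1., use proposition \ref{prop: lower} with $\iota$ constant, and proposition \ref{prop: upper}. For 4., let $\iota$ be the complete invariant on $\mathcal C$, and constant outside $\mathcal C$. It takes $o_k(M)$ values on each $M\in\mathcal C$, so the two propositions match. Item 2.\ is the special case of ordered structures, where $o_k(M)=n^k$. For 3., observe that the orbit of a tuple in a monadic structure is determined by its atomic type. Hence $o_k(M)$ is bounded by a constant, and we conclude by proposition \ref{prop: upper} and item 1.
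\end{proof}

\noindent Item 4.\ applies, for instance, to graphs of bounded degree, which have polynomial-time canonical forms also in the presence of vertex colours (\cite{BL}).

\begin{cor}\leavevmode
\begin{enumerate}
\item The threshold definable classes are closed under Boolean operations.
\item They coincide with the classes definable by ordinary truth of IF sentences iff $\NP=\mathrm{coNP}$.
\item For some fixed sentence $\varphi$, deciding whether $V(\varphi,M)\geq\frac12$ is $\PNP$-complete.
\item If every class in $\PNP$ is threshold definable, then every tally language in $\PNP$ is in $\PNPlog$.
\end{enumerate}
\end{cor}

\begin{proof}
1) For complements, replace $\geq$ by $<$ in theorem \ref{thm: main}. For intersections, run two inductions side by side, and fill a new output place when both old ones are filled.

2) Ordinary truth captures NP, and all classes in coNP are threshold definable. This gives one direction. Conversely, $\NP=\mathrm{coNP}$ implies $\PNP=\NP$.

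3) Apply theorem \ref{thm: capture}(2) to the word structures of a $\PNP$-complete language.

4) Apply theorem \ref{thm: capture}(3) to the empty vocabulary.
\end{proof}

\section{Conclusions}

We have identified the classes that equilibrium semantics defines on finite structures with those defined by inductive NP maximization. The threshold and the comparison relation turn out to be irrelevant, as long as the threshold is rational and different from $0$ and $1$. The proof also gives a normal form. Although both players of an IF game may have imperfect recall, every threshold class is obtained by comparing the values of two one-sided games.

One question that we have not settled is whether the hypothesis on complete invariants in theorem \ref{thm: capture}(4) can be dropped. In particular, we do not know whether every $\PNP$ class of rigid structures is threshold definable. By theorem \ref{thm: main}, this is now a question about max-inductions, with no games or probabilities left in it. It would be enough to define, by a max-induction, a linear order on all rigid structures. Our results also leave open what happens on infinite structures, where the value need not exist, and under a semantics based on behavioural strategies, where the convexity used in the Appendix is lost.

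\appendix
\begin{center}\vspace{20pt}\LARGE\textbf{APPENDIX}\end{center}

\section{Proof of the characterization theorem: from games to inductions}

Fix $\varphi$, $\epsilon$ and $\rel$. We may assume that $\varphi$ is not a literal. We use the notations of section \ref{sec: prelim}. Vectors carry the Euclidean norm $|\cdot|$, and matrices the Frobenius inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

\subsection{Averaging}

A \textbf{colouring} is a map $\chi$ from $I^2$ onto a set $\{1,\dots,m\}$. Let $\Alg$ be the space of real $I\times I$ matrices that are constant on each colour class. The orthogonal projection $\Pi$ onto $\Alg$ replaces each entry by the mean of its class. The colouring is \textbf{coherent} if $\Alg$ contains the identity matrix and is closed under products and transposition. The Weisfeiler--Leman algorithm (\cite{WL}) computes a coherent refinement of any colouring, in polynomial time and invariantly; the numbering of the new colours is invariant too.

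Let $\chi_0$ be the coherent refinement of the partition of $I^2$ into $\{(s_0,s_0)\}$, $\Win\times\{s_0\}$, the rest of $I\times\{s_0\}$, and the remaining pairs, with empty parts omitted. In what follows $\chi$ is a coherent refinement of $\chi_0$, so $2\leq m\leq N^2$. We call a quantity \textbf{small} if it is at most $m^a\lfloor\log n\rfloor$ for a constant $a$ that depends only on $\varphi$.

The \textbf{cells} are the nonempty sets $\{s\mid\chi(s,s_0)=i\}$. They partition $I$, the set $\{s_0\}$ is a cell, and $\Win$ is a union of cells. Write $\bar x$ for the vector obtained by averaging $x\in\mathbb R^I$ over each cell. Then
\begin{equation}\label{eq: average}
u(\bar x,y)=u(\bar x,\bar y)=u(x,\bar y).
\end{equation}
Put $\bar X_0=\{\bar x\mid x\in X_0\}$ and $\bar Y_0=\{\bar y\mid y\in Y_0\}$.

The \textbf{profile} of a pure strategy $x$, of either player, is the matrix $\Pi(xx\T)$. It is specified by the $m$ sums of $xx\T$ over the colour classes, hence by a small number of bits. Since $x(s_0)=1$, its column $s_0$ is $\bar x$. We say that $x\in X_0$ is \textbf{realizable} if $\bar x\in X$, and that $y\in Y_0$ is realizable if $\bar y\in Y$. Realizability depends only on the player and the profile. It is in NP, by Carath\'eodory's theorem and Cramer's rule.

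\begin{lem}\label{lem: denominators}
There is an integer $H$, computable from $m$ and $n$ in polynomial time and with $\log H$ small, such that $\val(S,T)$ is a fraction with denominator at most $H$ for all nonempty $S\subseteq\bar X_0$ and $T\subseteq\bar Y_0$.
\end{lem}

\begin{proof}
Let $\Delta\leq N^m$ be the product of the sizes of the cells. The matrix $Q$ with entries $\Delta(1+u(x,y))$, for $x\in S$ and $y\in T$, has rank at most $m+1$. Its entries are positive integers bounded by $\Delta(N+1)$. The reciprocal of the value of the matrix game $Q$ is $\max\{\mathbf 1\T p\mid Qp\leq\mathbf 1,\ p\geq0\}$. This maximum is attained at a basic solution, so it equals $\mathbf 1\T Q_0^{-1}\mathbf 1$ for a nonsingular submatrix $Q_0$ of order at most $m+1$. By Cramer's rule, it is a ratio of integers with $O(m^2\log n)$ bits.
\end{proof}

\subsection{Solving the averaged game}

We need a number of oracle queries that is \emph{linear} in $\log n$. Nesting two applications of the ellipsoid method would not give this. We use a single cutting process instead, whose centres come from maximizing a determinant, as in the theory of optimal designs (\cite{KW}).

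\begin{lem}[Central cuts]\label{lem: cuts}
Let $U\subseteq[0,1]^D$ be a finite set of points with first coordinate $1$. Let $0<\lambda\leq1$ and $\eta=1/(1600D)$. For a distribution $\mu$ on $U$, put $A(\mu)=\lambda\Id+\E_\mu zz\T$. Suppose that $\det A(\mu)$ and $\det A(\mu')$ are both at least $\exp(-\eta)\max_\nu\det A(\nu)$. If $\E_\mu\,h\cdot z=0$, and $h\cdot z\leq0$ on the support of $\mu'$, then
\[
(h\cdot z)^2\leq4D\lambda|h|^2\qquad\text{for all }z\in U.
\]
\end{lem}

\begin{proof}
Write $A=A(\mu)$, $A'=A(\mu')$ and $|g|_A^2=g\T Ag$. Mixing $\mu$ with the point mass at $z\in U$, with weight $\frac1{D+1}$ on the latter, gives a matrix that dominates $\frac D{D+1}(A+zz\T/D)$. Its determinant is at least $\exp(-1)(1+z\T A^{-1}z/D)\det A$. Hence $z\T A^{-1}z\leq D(\exp(1+\eta)-1)\leq2D$, and by Cauchy--Schwarz
\begin{equation}\label{eq: leverage}
(h\cdot z)^2\leq2D|h|_A^2\qquad(z\in U).
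\end{equation}

Let $\tau_1,\dots,\tau_D>0$ be the eigenvalues of $A^{-1}A'$. Considering the distribution $\frac12(\mu+\mu')$, we get
\[
\prod_i\cosh\big(\tfrac12\ln\tau_i\big)=\frac{\det\frac12(A+A')}{\sqrt{\det A\,\det A'}}\leq\exp(\eta).
\]
Every factor is at least $1$, so $(\ln\tau_i)^2/8\leq2\eta$, and therefore $|\tau_i-1|\leq5\sqrt\eta$. It follows that
\begin{equation}\label{eq: close}
|g\T(A'-A)h|\leq5\sqrt\eta\,|g|_A|h|_A\qquad\text{for all }g.
\end{equation}

Take for $g$ the first unit vector, which has $|g|_A^2=1+\lambda\leq2$. The hypotheses on $h$ give $\E_{\mu'}|h\cdot z|=|g\T(A'-A)h|\leq5\sqrt{2\eta}\,|h|_A$. Together with \eqref{eq: leverage}, this yields
\[
\E_{\mu'}(h\cdot z)^2\leq10\sqrt{D\eta}\,|h|_A^2=\tfrac14|h|_A^2.
\]
On the other hand, \eqref{eq: close} with $g=h$ gives $\lambda|h|^2+\E_{\mu'}(h\cdot z)^2=h\T A'h\geq\frac78|h|_A^2$. Thus $|h|_A^2\leq2\lambda|h|^2$, and we conclude by \eqref{eq: leverage}.
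\end{proof}

A \textbf{witness query} (cf.\ \cite{BKT}) asks whether an object with a given NP property exists, and returns one if it does. In the next lemma the objects are lists of rational weights and of profiles of pure strategies. The recovery of a solution from the list of cuts follows the idea of accuracy certificates (\cite{NOR}).

\begin{lem}[The averaged game]\label{lem: solve}
A polynomial-time algorithm with a small number of witness queries finds a small number of profiles, whose columns $s_0$ form nonempty sets $S\subseteq\bar X_0$ and $T\subseteq\bar Y_0$ with
\[
\val(S,\bar Y_0)=\val(S,T)=\val(\bar X_0,T).
\]
Its bounds on time and queries hold even if it receives incorrect negative answers.
\end{lem}

\begin{proof}
Let $D$ be twice the number of cells, so that $4\leq D\leq2m$. Using one coordinate per cell, regard $Z=\conv(\bar X_0\times\bar Y_0)$ as a subset of $[0,1]^D$, with the cell $\{s_0\}$ first. Define the bilinear form
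\[
\omega\big((x,y),(x',y')\big)=u(x,y')-u(x',y).
\]
We have $\omega(z,z)=0$. For $z\in Z$, the absolute values of the coefficients of $\omega(z,\cdot)$ sum to at most $2N$. Put
\[
\gamma=\frac1{2H^2},\qquad\lambda=\frac{\gamma^2}{64DN^2},\qquad\kappa=1+\frac\eta2,
\]
with $\eta$ as in lemma \ref{lem: cuts}. Choose a small integer $B$ such that $2ND\,2^{-B}\leq\gamma/2$ and $2^{-B}D^4/\lambda\leq1-1/\kappa$.

Let $Z'$ consist of the convex combinations of $D+1$ points of $\bar X_0\times\bar Y_0$ whose weights are multiples of $2^{-B}$. By Carath\'eodory's theorem and rounding, each point of $Z$ is within $D2^{-B}$, in every coordinate, of a point of $Z'$.

A \emph{design} on $U\subseteq Z'$ is a distribution on at most $D^2$ points of $U$ whose weights are multiples of $2^{-B}$. Any matrix $A(\mu)$ is attained by a distribution with at most $D^2$ atoms, again by Carath\'eodory's theorem. Rounding down all its weights but one gives a design $\hat\mu$ with
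\[
A(\hat\mu)\succeq A(\mu)-2^{-B}D^3\,\Id\succeq(1-2^{-B}D^3/\lambda)A(\mu).
\]
Hence $\det A(\hat\mu)\geq\det A(\mu)/\kappa$. All these determinants lie between $\lambda^D$ and $2^D$.

The algorithm keeps a list $a_1,a_2,\dots$ of points of $Z$, initially empty. The list determines the set
\[
U=\{z\in Z'\mid\omega(a_i,z)\leq0\text{ for all }i\}.
\]
There is one round for each of $b=2^D,\ 2^D/\kappa,\ 2^D/\kappa^2,\dots$, ending with the first $b\leq\lambda^D$. In a round, we ask for a design $\mu$ on $U$ with $\det A(\mu)\geq b$. If there is one, we append its mean to the list and repeat the query, with the same $b$ and the new $U$. If the second answer is also positive, we stop. The number of rounds is $O(D^2\log(2/\lambda))$, which is small, and all numbers involved have polynomial length.

Suppose that all answers are correct. We claim that at the end
\begin{equation}\label{eq: certificate}
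\max_i\omega(a_i,z)\geq-\gamma/2\qquad\text{for all }z\in Z'.
\end{equation}
If no round has two positive answers, the last answer is negative and has $b\leq\lambda^D$. Then $U$ is empty, which gives \eqref{eq: certificate}. Otherwise, consider the set $U$ at the start of the round with two positive answers. Every design on it has determinant at most $\kappa b$: either this is the first round, or the previous round ended with a negative answer. So every distribution on $U$ has determinant at most $\kappa^2b\leq\exp(\eta)b$. Apply lemma \ref{lem: cuts} to the two designs of this round and to $h=\omega(a,\cdot)$, where $a$ is the mean of the first. We obtain $|\omega(a,z)|\leq\gamma/2$ on $U$. Points of $Z'\setminus U$ violate an earlier cut, so \eqref{eq: certificate} holds again.

By the choice of $B$, it follows that $\max_i\omega(a_i,z)\geq-\gamma$ on all of $Z$. By the minimax theorem, some convex combination $(x,y)$ of the $a_i$ satisfies $\omega((x,y),z)\geq-\gamma$ for all $z\in Z$. This means that
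\[
\min_{y'\in\bar Y_0}u(x,y')\geq\max_{x'\in\bar X_0}u(x',y)-\gamma.
\]
Let $S$ and $T$ collect the points of $\bar X_0$ and $\bar Y_0$ that occur in the witnesses; there are at most $D^2(D+1)$ of each kind per witness. Then $x\in\conv S$ and $y\in\conv T$, so
\[
\val(\bar X_0,T)-\gamma\leq\val(S,\bar Y_0)\leq\val(S,T)\leq\val(\bar X_0,T).
\]
Since $\gamma<H^{-2}$, lemma \ref{lem: denominators} shows that the three values are equal.
\end{proof}

The witnesses are not canonical, but the best sequence of answers is.

\begin{lem}[Verdict or obstruction]\label{lem: verdict}
There is a nonempty family $\mathcal L(M,\chi)$ of binary strings of a common small length, with invariant NP membership, whose lexicographically greatest member records one of the following:
\begin{enumerate}
\item the sign of $V(\varphi,M)-\epsilon$;
\item a player, and the profile of a pure strategy of that player that is not realizable.
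\end{enumerate}
\end{lem}

\begin{proof}
Run the algorithm of lemma \ref{lem: solve}, and then ask for each profile found whether it is realizable. If one is not, output the first such profile and its player. If all are, then $\conv S\subseteq X$ and $\conv T\subseteq Y$. By \eqref{eq: average},
\[
\val(S,\bar Y_0)\leq V(\varphi,M)\leq\val(\bar X_0,T).
\]
So $V(\varphi,M)=\val(S,T)$, which we compute by linear programming and compare with $\epsilon$.

Now consider all the computations in which positive answers are correct and come with correct witnesses, while negative answers are arbitrary. If no profile is found, let the output be arbitrary but fixed. Let $\mathcal L(M,\chi)$ contain, for each such computation, its answer bits, padded with zeros to a fixed length and followed by its output in a fixed format. Membership is in NP. It is invariant, because the computations handle only weights, profiles listed by colour, and invariant data about the colour classes, while isomorphisms carry pure strategies to pure strategies with the same profile. A computation that yields the greatest string contains no error, since correcting the first error would yield a greater string. Its output is therefore correct.
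\end{proof}

\subsection{Refining the colouring}

An unrealizable average may be exponentially close to $X$, so we cannot afford to compute its nearest point in $X$. This is why profiles record second moments. They provide coordinates in which the failure of realizability is visible at polynomial precision.

\begin{lem}[Refinement]\label{lem: refine}
Given $M$, $\chi$, a player and the profile $\Gamma$ of one of that player's unrealizable strategies, one can define a natural number and then, using it, a function $f:I^2\to\mathbb N$ that is not constant on some colour class. The number and each value $f(e)$ are polynomially bounded, and are the maxima of invariant NP conditions.
\end{lem}

\begin{proof}
Say that the player is Eloise, and let $X_\Gamma$ be the set of her pure strategies with profile $\Gamma$. They have a common average $\bar x=\Gamma\mathbf e_0$, where $\mathbf e_0$ is the unit vector at $s_0$. By assumption, $\bar x\notin\conv X_\Gamma$.

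\emph{Step 1: a change of coordinates.} The matrix $\Gamma$ is symmetric, because $\Alg$ is closed under transposition. Each of its spectral projections $J$ is a polynomial in $\Gamma$, and so belongs to $\Alg$. For $x\in X_\Gamma$ we thus have $|Jx|^2=\langle J,xx\T\rangle=\langle J,\Gamma\rangle$. This shows that $\Gamma$ is positive semidefinite and that its range contains $X_\Gamma$.

The eigenvalues of $\Gamma$ are at most $N$. Its entries have a common denominator of polynomial length, and the product of its nonzero eigenvalues is, up to sign, a coefficient of its characteristic polynomial. Hence these eigenvalues lie in $[4^{-L},4^L]$ for a suitable $L$ polynomial in $n$. Put
\[
W=\sum_{j=-L}^{L}2^j(\Gamma+4^j\Id)^{-1}.
\]
This is a positive definite rational matrix in $\Alg$, computable invariantly in polynomial time. For $2^{-L}\leq t\leq2^L$ we have
\[
\frac2{5t}\leq\sum_{j=-L}^{L}\frac{2^j}{t^2+4^j}\leq\frac4t.
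\]
The lower bound comes from the term with $t/2<2^j\leq t$. The upper bound follows by estimating each term by $\min(2^j/t^2,2^{-j})$. So $\Gamma'=W\Gamma W$ has the same range as $\Gamma$, and its nonzero eigenvalues lie in $[\frac4{25},16]$.

Let $x\in X_\Gamma$ and $y=Wx$. Then $y$ lies in the range of $\Gamma'$. For $J\in\Alg$ we have $\langle J,yy\T\rangle=\langle WJW,\Gamma\rangle=\langle J,\Gamma'\rangle$. Therefore
\[
\Pi(yy\T)=\Gamma',\qquad|y|^2=\tr\Gamma'\leq16N.
\]
Let $\mathcal Q$ be the convex hull of all these matrices $yy\T$.

\emph{Step 2: every $Q\in\mathcal Q$ satisfies $\|Q-\Gamma'\|\geq\delta$, where $\delta=1/(100N)$.} Separate $\bar x$ strictly from $\conv X_\Gamma$. All the vectors concerned have coordinate $1$ at $s_0$, so we obtain $h$ with $h\cdot\bar x=0$ and $h\cdot x>0$ on $X_\Gamma$. Let $g$ and $g_0$ be the orthogonal projections of $W^{-1}h$ and $W^{-1}\mathbf e_0$ onto the range of $\Gamma'$. For $y=Wx$ as above,
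\[
g\cdot y=h\cdot x>0,\qquad g_0\cdot y=1,\qquad g\T\Gamma'g_0=h\cdot\bar x=0,\qquad g_0\T\Gamma'g_0=1.
\]
In particular $g\neq0$ and $|g_0|\leq\frac52$. Suppose that $Q=\E\,yy\T$ and $\|Q-\Gamma'\|<\delta$. Then $\E\,g\cdot y=g\T Qg_0\leq\frac52\delta|g|$. Since $0<g\cdot y\leq4\sqrt N|g|$, we get
\[
g\T Qg=\E(g\cdot y)^2\leq10\sqrt N\delta|g|^2\leq\tfrac1{10}|g|^2.
\]
But $g\T Qg\geq(\frac4{25}-\delta)|g|^2>\frac1{10}|g|^2$, a contradiction.

Let $Q^*$ be the point of least norm in $\mathcal Q$. The matrix $Q^*-\Gamma'$ sums to zero on each colour class and, by Step 2, has an entry of absolute value at least $\delta/N$. As $\Gamma'\in\Alg$, two entries of $Q^*$ with the same colour differ by at least $\delta/N$.

\emph{Step 3: approximating $Q^*$ invariantly.} We use Maurey's sampling argument. Put $r=16N$ and $k=10^8N^6$. A \emph{sample} is an average of $k$ matrices $yy\T$ as above, with repetitions allowed. Each $yy\T$ has norm at most $r$. Drawing them independently from a distribution with mean $Q^*$ shows that some sample has $\|Q\|^2\leq\|Q^*\|^2+r^2/k$.

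Let $q\leq kr^2$ be the least integer for which some sample has $k\|Q\|^2\leq q$, and call these samples \emph{good}. Then $q\leq k\|Q^*\|^2+r^2+1$. Since $Q^*$ minimizes the norm on a convex set, every good sample satisfies
\[
\|Q-Q^*\|^2\leq\|Q\|^2-\|Q^*\|^2\leq(r^2+1)/k.
\]
For $e\in I^2$, let $f(e)\leq2kr$ be the greatest integer $j$ such that some good sample has $k(Q_e+r)\geq j$. Then
\[
\Big|\frac{f(e)}k-r-Q^*_e\Big|\leq\sqrt{\frac{r^2+1}k}+\frac1k<\frac\delta{2N}.
\]
So $f$ separates the two entries found above. Finally, a sample can be guessed and checked in polynomial time. Thus $kr^2-q$ is the maximum of an invariant NP condition, and so is each $f(e)$ once $q$ is known.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of theorem \ref{thm: main}, from left to right]
We proceed in phases $t=0,1,\dots$, starting from $\chi_0$. Phase $t$ has a coherent colouring $\chi_t$ with $m_t$ colours, and consists of the following steps.
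\begin{enumerate}
\item Determine the greatest string of $\mathcal L(M,\chi_t)$, $\lfloor\log n\rfloor$ bits at a time. Given the earlier blocks, each block is the maximum of an invariant NP condition.
\item If the string records the sign of $V(\varphi,M)-\epsilon$, fill $F_0$ if and only if $V(\varphi,M)\rel\epsilon$, and do nothing further.
\item Otherwise, determine the number of lemma \ref{lem: refine}, and then all the values of $f$ at once. Order the values of $e\mapsto(\chi_t(e),f(e))$ lexicographically, and let $\chi_{t+1}$ be the coherent refinement of the resulting colouring.
\end{enumerate}
In the last case $m_t<m_{t+1}\leq N^2$. So the process ends in step 2., with the correct verdict. Apart from the values of $f$, phase $t$ produces a sequence of at most $m_t^a$ polynomially bounded numbers, for a constant $a$.

It remains to find blank places for these data. The set $I$ is a finite disjoint union of powers of $M$. We can therefore choose the symbols so that the places other than $F_0$ form the disjoint union of
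\[
(I^2)^2\times(I^2)^a\qquad\text{and}\qquad(I^2)^2\times I^2.
\]
Let $E_t\subseteq(I^2)^2$ consist of the pairs $(e,e')$ whose members are distinguished by $\chi_t$ but by no earlier colouring. These sets are nonempty and pairwise disjoint. We write the $i$-th number of phase $t$, plus $1$, on all the places of
\[
E_t\times C_1\times\dots\times C_a
\]
in the first part, where $(C_1,\dots,C_a)$ is the $i$-th tuple of colour classes of $\chi_t$ in lexicographic order. We write $f(e)+1$ on all the places of $E_t\times\{e\}$ in the second part. No place is used twice, and all weights are at most $n^c$ for a suitable $c$.

From $M$ and the current weighting $w$, one can reconstruct, invariantly and in polynomial time, first $\chi_0$, then the data of phase $0$, then $\chi_1$, and so on, until the next step to be performed is found. The rule $R(M,w,p,j)$ carries out this reconstruction. It then checks that $p$ is one of the places to be filled at that step, and that $j-1$ satisfies the corresponding NP condition. In step 2., it checks instead that $p=F_0$, that $j=1$ and that the verdict is positive. The rule is false if $w$ is not constant on a set of places from which one number is to be read, or if the reconstruction otherwise fails. This rule is invariant and in NP, and its stages perform the phases described above. The resulting max-induction accepts $M$ if and only if $V(\varphi,M)\rel\epsilon$.
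\end{proof}

\end{document}
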